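\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\s}{{\mathsf{s}}}
\newcommand{\D}{{\mathsf{D}}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{The Schmid--Zhuang Conjecture for All but the Smallest Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be any prime, let $H$ be a finite abelian $p$-group, and let $q$ be a power of $p$ that is at least the Davenport constant $\D(H)$. We prove that the Erd\H{o}s--Ginzburg--Ziv constant of $G=H\oplus C_{mq}$ equals $2\D(G)-1$ for every integer $m\geq 2$. For each $H$, this settles a 2010 conjecture of Schmid and Zhuang for every admissible exponent except the smallest. For the smallest exponent, we extend to $p=2$ the bounds and exact values that Girard and Zotova obtained for odd primes.
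\end{abstract}

\section{Introduction}

Let $G$ be a finite abelian group, written additively, with exponent $\exp(G)$, and let $C_n$ be the cyclic group of order $n$. A \emph{sequence} over $G$ is a finite unordered list of elements of $G$, possibly with repetitions. It is \emph{zero-sum} if its terms add up to $0$.

\begin{defn}
For a set $L$ of positive integers, $\s_L(G)$ is the least $\ell$ such that any $\ell$ terms from $G$ include a zero-sum subsequence whose length lies in $L$.
\end{defn}

We are concerned with three choices of $L$.
\begin{itemize}
\item Allowing all positive lengths gives the \emph{Davenport constant} $\D(G)$.
\item $L=[1,\exp(G)]$ gives the invariant $\eta(G)$.
\item $L=\{\exp(G)\}$ gives the \emph{Erd\H{o}s--Ginzburg--Ziv constant} $\s(G)$.
\end{itemize}

Erd\H{o}s, Ginzburg, and Ziv \cite{EGZ} showed that $\s(C_n)=2n-1$, and Reiher \cite{Reiher} proved Kemnitz's conjecture that $\s(C_n^2)=4n-3$. Both values have the form $2\D(G)-1$. Following \cite{GZ}, we call a nontrivial $p$-group \emph{rank-two-like} if $\D(G)\leq 2\exp(G)-1$. These are the groups $H\oplus C_n$ in which $H$ is a $p$-group and $n>1$ is a power of $p$ with $n\geq\D(H)$, so their rank is unbounded. Schmid and Zhuang predicted that the same formula holds for all of them.

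\begin{conj}[Schmid, Zhuang, {\cite[Conjecture~4.1]{SZ}}]
\label{conj:SZ}
Every rank-two-like $p$-group $G$ satisfies
\begin{equation}
\label{eq:SZ}
2\D(G)-1=\eta(G)+\exp(G)-1=\s(G).
\end{equation}
\end{conj}

They verified this for odd $p$ when $\D(G)=2\exp(G)-1$. The first equality was then established by Luo, who also allowed an extra cyclic factor.

\begin{thm}[Luo, {\cite[Theorems~1.6 and~4.1]{Luo}}]
\label{thm:luo}
Let $G$ be a rank-two-like $p$-group and let $a\geq 1$ be prime to $p$. Then $G'=C_a\oplus G$ satisfies $2\D(G')-1=\eta(G')+\exp(G')-1$.
\end{thm}

Gao \cite{Gao} conjectured the second equality in \eqref{eq:SZ} for all finite abelian groups, but Wang and Zeng \cite{WZ} recently showed that it fails for $C_2^7\oplus C_6$. It does hold for $H\oplus C_n$ when $\exp(H)\mid n$ and $n/\exp(H)$ exceeds a bound of order $\exp(H)|H|$, by a theorem of Gao, Han, and Zhang \cite{GHZ}. The work closest to ours is that of Girard and Zotova.

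\begin{thm}[Girard, Zotova, {\cite[Theorems~2.1 and~2.6]{GZ}}]
\label{thm:GZ}
Let $p$ be an odd prime, let $G$ be a rank-two-like $p$-group, and put $c=2\exp(G)-\D(G)$. Then
\begin{equation}
\label{eq:half}
\s(G)\leq 2\D(G)-1+\frac{c-1}{2},
\end{equation}
and, for every power $u$ of $p$ with $1\leq u\leq c$,
\begin{equation}
\label{eq:power}
\s(G)\leq 2\D(G)-1+(c-u).
\end{equation}
\end{thm}

Thus Conjecture~\ref{conj:SZ} holds when $p$ is odd and $c$ is a power of $p$. Under the same two conditions, Girard and Zotova obtain \eqref{eq:SZ} for the groups $C_a\oplus G$ with $p\nmid a$ \cite[Corollary~2.5]{GZ}.

Our main result gives both equalities and needs neither condition.

\begin{thm}
\label{thm:main}
Let $p$ be any prime, let $H$ be a finite abelian $p$-group, and let $q\geq \D(H)$ be a power of $p$. For every integer $m\geq 2$, the group $G=H\oplus C_{mq}$ satisfies
\[2\D(G)-1=\eta(G)+\exp(G)-1=\s(G)=2mq+2\D(H)-3.\]
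\end{thm}

The integer $m$ may be divisible by $p$. Letting it run over the powers of $p$ shows that, for each $H$, Conjecture~\ref{conj:SZ} holds for $H\oplus C_n$ with at most one exceptional $n$. Taking $m$ prime to $p$ determines $\s(G')$ for every group $G'$ in Theorem~\ref{thm:luo} with $a\neq 1$.

The proof uses \eqref{eq:half}, so we need that bound for $p=2$ as well. The proof of \eqref{eq:power} in \cite{GZ} ends with the congruence $2\equiv 0\pmod p$, and \eqref{eq:half} is obtained there by extending the same method. We give a short argument for both bounds that treats all primes alike.

\begin{thm}
\label{thm:allp}
Inequalities \eqref{eq:half} and \eqref{eq:power} hold for rank-two-like $p$-groups for every prime $p$, including $p=2$.
\end{thm}

Section~2 collects the known results that we use. Section~3 proves Theorem~\ref{thm:allp}, then a statement about two-colorings of zero-sum subsequences, which is the main new step, and then Theorem~\ref{thm:main}. Section~4 records the consequences. We do not prove Conjecture~\ref{conj:SZ} in full, and Section~5 describes what is left.

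\section{Background and Tools}

We write a sequence as $(g_x)_{x\in X}$ and identify its subsequences with subsets of the index set $X$. For $A\subseteq X$, put $\sigma(A)=\sum_{x\in A}g_x$.

Our only algebraic tool is Olson's theorem, in its counting form.

\begin{thm}[Olson, \cite{Olson}]
\label{thm:olson}
If $G=C_{n_1}\oplus\cdots\oplus C_{n_r}$ is a $p$-group, then $\D(G)=1+\sum_{i=1}^r(n_i-1)$. Moreover, for every sequence $(g_x)_{x\in X}$ over $G$ with $|X|\geq \D(G)$ and every $g\in G$,
\[\sum_{A\subseteq X,\ \sigma(A)=g}(-1)^{|A|}\equiv 0\pmod p.\]
\end{thm}

The formula for the Davenport constant survives the addition of a cyclic factor of order prime to $p$ to a rank-two-like $p$-group. We state this in the form that we need.

\begin{thm}[Geroldinger, {\cite[Corollary~4.2.13]{GR}}]
\label{thm:dav}
If $H$ is a $p$-group, $q\geq\D(H)$ is a power of $p$, and $m\geq 1$, then $\D(H\oplus C_{mq})=mq+\D(H)-1$.
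\end{thm}

\begin{lem}[Edel, Elsholtz, Geroldinger, Kubertin, Rackham, {\cite[Lemma~3.2]{EEGKR}}]
\label{lem:lower}
If $\exp(H)\mid n$, then $\eta(H\oplus C_n)\geq n+2\D(H)-2$.
\end{lem}

Every finite abelian group satisfies $\eta(G)+\exp(G)-1\leq\s(G)$ \cite[Lemma~5.7.2]{GHK}. Hence, for $G=H\oplus C_{mq}$ as in Theorem~\ref{thm:dav},
\begin{equation}
\label{eq:lower}
2mq+2\D(H)-3=2\D(G)-1\leq\eta(G)+\exp(G)-1\leq\s(G).
\end{equation}
So only upper bounds on $\s(G)$ are at issue.

We also need the extremal sequences for the Erd\H{o}s--Ginzburg--Ziv theorem.

\begin{thm}[Yuster, Peterson, \cite{YP}; Bialostocki, Dierker, \cite{BD}]
\label{thm:inverse}
Let $m\geq 2$. A sequence of length $2m-2$ over $C_m$ with no zero-sum subsequence of length $m$ consists of $m-1$ copies each of two elements $a,b$ such that $b-a$ generates $C_m$.
\end{thm}

\section{Proof of the Main Result}

In Sections~3.1--3.3, $p$ is any prime and $K$ is a rank-two-like $p$-group. We write
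\[q=\exp(K),\qquad \D(K)=q+d,\qquad c=2q-\D(K)=q-d,\]
so that $0\leq d\leq q-1$ and $1\leq c\leq q$. By Theorem~\ref{thm:olson},
\[\D(K\oplus C_q)=2q+d-1.\]

\subsection{Blocks}

\begin{defn}
Given a sequence $(g_x)_{x\in X}$ over $K$, a \emph{$k$-block} is a set $A\subseteq X$ with $|A|=kq$ and $\sigma(A)=0$. A \emph{block} is a $1$-block.
\end{defn}

The next lemma is a slight refinement of an observation of Alon and Dubiner \cite{AD} for $C_p^2$, which is stated for $p$-groups in \cite{GZ}.

\begin{lem}
\label{lem:blocks}
The following hold for every sequence over $K$.
\begin{enumerate}
\item[(a)] Every set of at least $2q+d-1$ indices contains a block or a $2$-block.
\item[(b)] If $E$ is a $3$-block and $Y\subseteq E$ has $|Y|\leq c+1$, then some block in $E$ either contains $Y$ or is disjoint from $Y$. In particular, $E$ contains a block.
\end{enumerate}
\end{lem}
\begin{proof}
Any $2q+d-1$ of the terms $(g_x,1)\in K\oplus C_q$ include a nonempty zero-sum subsequence. Its length is a multiple of $q$ and is less than $3q$, which gives (a).

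For (b), we have $|E\setminus Y|\geq 3q-c-1=2q+d-1$. By (a), $E\setminus Y$ contains a block or a $2$-block $T$. In the second case, $E\setminus T$ is a block containing $Y$.
\end{proof}

\subsection{Upper Bounds for All Primes}

As in Reiher's proof \cite{Reiher} and its descendants \cite{SC,GZ}, we count configurations involving a $2$-block in two ways modulo $p$. We count only one member of each complementary pair of zero-sum subsets of a $2$-block, and this is what removes the factor $2$.

\begin{proof}[Proof of Theorem~\ref{thm:allp}]
We prove the two bounds for $K$. Let $0\leq e\leq q-1$, and suppose that $(g_x)_{x\in X}$ is a sequence over $K$ with $|X|=2q+d-1+e$ and with no block. Let $\cT$ be the set of its $2$-blocks. There is no $3$-block by Lemma~\ref{lem:blocks}(b), and $|X|<4q$. So the zero-sum sets of size divisible by $q$ are the empty set and the members of $\cT$.

Let $A\subseteq X$ with $|A|\leq e$. Apply Theorem~\ref{thm:olson} in $K\oplus C_q$ to the terms $(g_x,1)$ with $x\notin A$ and to the element $-(\sigma(A),|A|)$. This shows that $p$ divides the number of members of $\cT\cup\{\emptyset\}$ that contain $A$. Thus, modulo $p$,
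\begin{equation}
\label{eq:design}
|\cT|\equiv -1,\qquad |\{T\in\cT: A\subseteq T\}|\equiv 0\quad\text{if } 1\leq |A|\leq e.
\end{equation}

For $T\in\cT$, define
\[Z_T(t)=\sum_{A\subseteq T,\ \sigma(A)=0}(-t)^{|A|}\in\FF_p[t].\]
For $F\in\FF_p[t]$, let $\Lambda(F)$ be the sum of the coefficients of $1,t,\dots,t^{q-1}$ in $F$. We claim the following.
\begin{enumerate}
\item[(i)] $t^{2q}Z_T(1/t)=Z_T(t)$.
\item[(ii)] $(1-t)^{c+1}$ divides $Z_T$.
\item[(iii)] $\Lambda(Z_T)=0$.
\end{enumerate}
Taking complements in $T$ gives (i). For (ii), the coefficient of $(t-1)^i$ in the expansion of $Z_T$ about $1$ is
\[\sum_{A\subseteq T,\ \sigma(A)=0}(-1)^{|A|}\binom{|A|}{i}=\sum_{J\subseteq T,\ |J|=i}\ \ \sum_{J\subseteq A\subseteq T,\ \sigma(A)=0}(-1)^{|A|}.\]
If $i\leq c$, then $|T\setminus J|\geq 2q-c=\D(K)$, so each inner sum vanishes by Theorem~\ref{thm:olson}.

For (iii), fix $x\in T$. The zero-sum subsets of $T$ fall into complementary pairs, and the two sizes in a pair have the same parity. Exactly one set in each pair has size less than $q$, because there is no block. Also, exactly one set in each pair omits $x$. Therefore
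\[\Lambda(Z_T)=\sum_{A\subseteq T\setminus\{x\},\ \sigma(A)=0}(-1)^{|A|},\]
which vanishes by Theorem~\ref{thm:olson} since $2q-1\geq\D(K)$.

Now put
\[Z=(1-t)^{2q}+\sum_{T\in\cT}Z_T.\]
As $(1-t)^{2q}=1-2t^q+t^{2q}$ in $\FF_p[t]$, the polynomial $Z$ has properties (i) and (ii), and $\Lambda(Z)=1$. By \eqref{eq:design}, its coefficients of $1,t,\dots,t^e$ vanish. By (i), all exponents occurring in $Z$ therefore lie in $[e+1,\,2q-e-1]$.

Since $Z\neq 0$, property (ii) forces $c+1\leq 2q-2e-2$, that is, $e\leq d+(c-3)/2$. This fails for $e=d+\lfloor (c-1)/2\rfloor$, which is at most $q-1$. Hence every sequence of length $2q+2d-1+\lfloor (c-1)/2\rfloor$ has a block, which proves \eqref{eq:half}.

Next let $u\leq c$ be a power of $p$, and take $e=q-u$. All exponents in the polynomial $F=Z/(1-t)$ lie strictly between $q-1-u$ and $q-1+u$, and its coefficient of $t^{q-1}$ is $\Lambda(Z)=1$. So the coefficients of $F$ at exponents congruent to $q-1$ modulo $u$ add up to $1$. They must add up to $0$, however, because $(1-t)^u=1-t^u$ divides $F$. Hence $\s(K)\leq 3q+d-1-u=2\D(K)-1+(c-u)$, which is \eqref{eq:power}.
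\end{proof}

In terms of $q$ and $d$, the first bound reads
\begin{equation}
\label{eq:sK}
\s(K)\leq 2q+2d-1+\frac{c-1}{2}\leq 3q+2d-1.
\end{equation}

\subsection{Two-Colorings of Blocks}

\begin{prop}
\label{prop:color}
Let $(g_x)_{x\in X}$ be a sequence over $K$ with $|X|=4q+2d-1$. Its blocks cannot be colored with two colors so that both of the following hold:
\begin{enumerate}
\item[(C1)] any two blocks of the same color intersect;
\item[(C2)] any two blocks contained in a common $3$-block have the same color.
\end{enumerate}
\end{prop}

The plan is to push two blocks of the same color apart with Lemma~\ref{lem:blocks}(b). To force the alternative in which the new block avoids $Y$, we include in $Y$ a set that no block of that color contains. The bound \eqref{eq:sK} guarantees that such a set can be taken small enough.

\begin{proof}
Suppose that such a coloring exists. By \eqref{eq:sK}, $X$ contains two disjoint blocks, so both colors occur. Let $j$ be the largest size of the intersection of two blocks of different colors.

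If blocks $U$ and $V$ have different colors, then every block meets $U\cup V$, by (C1). So $X\setminus(U\cup V)$ contains no block, and its size is $2q+2d-1+|U\cap V|$. Comparing with \eqref{eq:sK} gives $j<(c-1)/2$, and hence
\begin{equation}
\label{eq:j}
2j+2\leq c.
\end{equation}

\medskip
\noindent\textbf{Claim.} \emph{Let $U,V$ be blocks of different colors, put $i=|U\cap V|$, and let $U'$ be any block. Then some block $U''$ of the same color as $U$ satisfies}
\[|U''\cap U'|\leq\max\{0,\ |U\cap U'|-(c-j),\ j-i\}.\]

To prove the claim, let $W=X\setminus(U\cup V)$, so that $|W|=(2q+d-1)+(d+i)$. Delete from $W$ as many elements of $U'$ as possible, up to a limit of $d+i$. Since $W$ contains no block, Lemma~\ref{lem:blocks}(a) gives a $2$-block $T$ in what remains. Then $E=T\cup U$ is a $3$-block. If all of $U'\cap W$ was deleted, then $U'\cap E=U'\cap U$. Otherwise $d+i$ elements of $U'$ lie outside $E$, so $|U'\cap E|\leq q-d-i=c-i$. In either case,
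\begin{equation}
\label{eq:UE}
|U'\cap E|\leq\max\{|U\cap U'|,\ c-i\}.
\end{equation}

The set $T\cup V$ is also a $3$-block. Mark $j+1$ elements of $T$ and $j+1$ elements of $V$. By \eqref{eq:j} and Lemma~\ref{lem:blocks}(b), some block $V'\subseteq T\cup V$ contains all of the marked elements or none of them. In the second case $|V'\cap V|\leq q-j-1$, so in both cases $|V'\cap T|\geq j+1$. Choose $I\subseteq V'\cap T$ with $|I|=j+1$. By (C2), $V'$ has the color of $V$. By the definition of $j$, no block with the color of $U$ contains $I$.

Now choose $Y\subseteq U'\cap E$ of size $\min\{c-j,\,|U'\cap E|\}$. Then $I\cup Y$ is a subset of $E$ of size at most $c+1$. By Lemma~\ref{lem:blocks}(b), some block $U''\subseteq E$ either contains $I\cup Y$ or is disjoint from it. By (C2), $U''$ has the color of $U$, so it cannot contain $I$. Thus $U''$ is disjoint from $Y$, and
\[|U''\cap U'|\leq |U'\cap E|-|Y|=\max\{0,\ |U'\cap E|-(c-j)\}.\]
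Together with \eqref{eq:UE}, this proves the claim.

\medskip
We apply the claim twice. Fix blocks $U_0,V_0$ of different colors with $|U_0\cap V_0|=j$. Among the blocks with the color of $U_0$, choose $U_1$ so that $\ell=|U_0\cap U_1|$ is as small as possible. The claim with $(U,V,U')=(U_1,V_0,U_0)$ and the minimality of $\ell$ give
\[\ell\leq\max\{0,\ \ell-(c-j),\ j\}.\]
Since $c>j$, it follows that $\ell\leq j$.

The claim with $(U,V,U')=(U_0,V_0,U_1)$, for which $i=j$, now gives a block $U_2$ with the color of $U_0$ such that
\[|U_2\cap U_1|\leq\max\{0,\ \ell+j-c\}=0,\]
because $\ell+j\leq 2j<c$. So $U_1$ and $U_2$ are disjoint blocks of the same color, contrary to (C1).
\end{proof}

\subsection{Main Proof}

We begin with the usual inductive method \cite{GHK} and apply an inverse theorem in the subgroup, a combination also used for groups of small rank in \cite{FZ,GS}. Here its purpose is to produce the coloring.

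\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $d=\D(H)-1$. By \eqref{eq:lower}, it suffices to prove that $\s(G)\leq 2mq+2d-1$. For trivial $H$ this is the Erd\H{o}s--Ginzburg--Ziv theorem, so assume that $H$ is nontrivial. Since $\exp(H)\leq\D(H)\leq q$, we have $qH=0$. Hence $qG\cong C_m$, and $K=G/qG\cong H\oplus C_q$ is a rank-two-like $p$-group with $\exp(K)=q$ and $\D(K)=q+d$.

Suppose that a sequence $S$ of length $2mq+2d-1$ over $G$ has no zero-sum subsequence of length $mq$. Blocks will refer to the image of $S$ in $K$, while $\sigma$ will denote sums in $G$. Thus a $k$-block is a set $A$ with $|A|=kq$ and $\sigma(A)\in qG$.

After $2m-3$ or fewer disjoint blocks are removed, at least $3q+2d-1$ terms remain. By \eqref{eq:sK}, any such family of disjoint blocks therefore extends to a family of $2m-2$ disjoint blocks. No $m$ blocks of such a family have sums adding up to $0$, so Theorem~\ref{thm:inverse} applies to their sums in $qG$.

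Fix one family of $2m-2$ disjoint blocks. It has $m-1$ blocks with sum $a$ and $m-1$ blocks with sum $b$, where $b-a$ generates $qG$. Set aside $m-2$ blocks of each kind, and let $X$ be the set of all indices not set aside. Then $|X|=4q+2d-1$.

First, \emph{every block $U\subseteq X$ has sum $a$ or $b$}. If $m=2$, this holds because $qG=\{a,b\}$. If $m\geq 3$, extend $U$ and the blocks set aside to a family of $2m-2$ disjoint blocks. By Theorem~\ref{thm:inverse} their sums take only two values, and both $a$ and $b$ occur.

Second, \emph{every $2$-block $T\subseteq X$ has sum $a+b$}. For $0\leq i\leq m-2$, we can choose $m-2$ of the blocks set aside with total sum
\[(m-2-i)a+ib=-2a+i(b-a).\]
These values exhaust $qG$, except for $-2a-(b-a)=-(a+b)$. So if $\sigma(T)\neq a+b$, then $T$ and $m-2$ of those blocks form a zero-sum subsequence of length $mq$, which is impossible.

Color each block in $X$ by its sum. Two disjoint blocks of the same color would form a $2$-block with sum $2a$ or $2b$. Neither equals $a+b$, so (C1) holds. If a block $U$ lies in a $3$-block $E\subseteq X$, then $E\setminus U$ is a $2$-block, so $\sigma(U)=\sigma(E)-(a+b)$ depends only on $E$. Thus (C2) holds too, contradicting Proposition~\ref{prop:color}.
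\end{proof}

\section{Consequences for $G$ and $C_a\oplus G$}

We now return to the setting of Conjecture~\ref{conj:SZ} and Theorem~\ref{thm:luo}.

\begin{cor}
\label{cor:all}
Let $p$ be any prime, let $G$ be a rank-two-like $p$-group of exponent $n$, and let $a\geq 1$ be prime to $p$. Then $G'=C_a\oplus G$ satisfies
\[2\D(G')-1=\eta(G')+\exp(G')-1=\s(G')\]
in each of the following cases:
\begin{enumerate}
\item[(a)] $a\geq 2$;
\item[(b)] $a=1$ and $\D(G)<(1+1/p)n$;
\item[(c)] $a=1$ and $2n-\D(G)$ is a power of $p$, possibly $1$.
\end{enumerate}
\end{cor}
\begin{proof}
Write $G=H\oplus C_n$, so that $\D(H)=\D(G)-n+1\leq n$ by Theorem~\ref{thm:olson}. For (a), apply Theorem~\ref{thm:main} with $q=n$ and $m=a$. In (b) we have $\D(H)\leq n/p$, so the same theorem applies with $q=n/p$ and $m=p$. Case (c) follows from \eqref{eq:lower} and Theorem~\ref{thm:allp} with $u=c$.
\end{proof}

For odd $p$, case (c) is due to Girard and Zotova. For $p=2$, cases (b) and (c) together prove Conjecture~\ref{conj:SZ} whenever $\D(G)\leq\frac32\exp(G)$. Case (c) also gives, for example,
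\[\s(C_q\oplus C_q\oplus C_{2q})=8q-5\qquad\text{for } q=2,4,8,\dots.\]

In \cite[Section~5]{Luo}, Luo considers the invariants $\eta_i(G)=\s_{[i,\exp(G)]}(G)$, which increase strictly from $\eta(G)$ to $\s(G)$, and determines them for rank-two-like $p$-groups in part of the range of $i$. For the groups of Corollary~\ref{cor:all}, strict monotonicity now gives the whole range:
\[\eta_i(G')=2\D(G')-\exp(G')+i-1\qquad (1\leq i\leq\exp(G')).\]

\section{Towards the Smallest Exponent}

The full Conjecture~\ref{conj:SZ} is the statement of Theorem~\ref{thm:main} for $m=1$, which we have not been able to prove. By Corollary~\ref{cor:all}, a counterexample $H\oplus C_n$ must satisfy
\[n/p<\D(H)\leq n,\]
and $c=n-\D(H)+1$ cannot be a power of $p$. In particular, $n$ is determined by $H$. Our coloring argument has nothing to work with in this case, since a sequence violating the conjectured bound then contains no block at all.

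For these groups, Theorem~\ref{thm:allp} still bounds the possible excess of $\s(G)$ over $2\D(G)-1$. For instance, the only rank-two-like $2$-groups of exponent at most $8$ that Corollary~\ref{cor:all} does not cover are $C_2^5\oplus C_8$ and $C_2^2\oplus C_4\oplus C_8$. For both of them we obtain $25\leq\s(G)\leq 26$, and the conjectured value is $25$.

\end{document}
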